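\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introdef}[introthm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
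\newcommand{\ma}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\newcommand{\ua}{\underline a}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ldepth}[1]{\operatorname{lift.depth}_{\varphi}(#1)}
\newcommand{\ldim}[1]{\operatorname{lift.dim}_{\varphi}(#1)}

\title{Finite order criteria for liftable depth and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{liftable depth, liftable dimension, Serre liftability, Artin approximation, undecidability}

\begin{document}

\begin{abstract}
Let $R\twoheadrightarrow R/\ma$ be a surjection of noetherian local rings, with $R$ either $\ma$-adically complete or excellent and henselian. Katz, KC, Mohana Sundaram, Soto Levins, and Watson describe the liftable depth and dimension of a finite length $R/\ma$-module $M$ by means of infinite lifting systems. We show that a single module over $R/\ma^n$ suffices. For liftable dimension, and for liftability when $R/\ma$ has finite projective dimension, $n$ depends only on the surjection and the length of $M$. For liftable depth no such bound exists: this invariant is not computable, even for modules of length two along a fixed regular sequence of length two.
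\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi\colon R\twoheadrightarrow S=R/\ma$ be a surjection of noetherian local rings and $M$ a nonzero $S$-module of finite length. A \emph{naive lift} of $M$ is a finitely generated $R$-module $L$ with $L/\ma L\cong M$. It is a \emph{lift} if $\Tor^R_{>0}(L,S)=0$, and a \emph{Serre lift} \cite{KS} if $\dim L=\dim R-\dim S$. The largest depth and the largest dimension of a naive lift are written $\ldepth M$ and $\ldim M$.

These invariants are due to Katz, KC, Mohana Sundaram, Soto Levins, and Watson \cite{KKMSW}. Building on Auslander--Ding--Solberg \cite{ADS}, they consider \emph{lifting systems}: sequences of finite length $R/\ma^n$-modules $M_n$ with $M_1=M$ and $M_{n+1}/\ma^nM_{n+1}\cong M_n$. Their main theorem assumes that $R$ is $\ma$-adically complete and has two parts. If $\pdim_RS<\infty$, then $\ldepth M\geq r$ exactly when some lifting system has $\varprojlim\Tor_i^R(M_n,S)=0$ for $i>\pdim_RS-r$. Also, $\ldim M\geq r$ exactly when $\ell_R(R/\Fitt_0^R(M_n))$ grows like $n^d$, with $d\geq r$, for some lifting system. Since then, Sinha and Tripathi \cite{ST} have given a criterion for a cyclic module to Serre lift along a hypersurface in a Cohen--Macaulay ring. Ma \cite{Ma} has disproved the Peskine--Szpiro dimension inequality, and KC \cite{KC} has observed that a lift need not be a Serre lift.

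Over an $\ma$-adically complete ring, a lifting system is the sequence of truncations of a naive lift. To use the criteria of \cite{KKMSW}, one must therefore already have the whole naive lift in hand. We ask how much can be decided at a finite stage.

\subsection*{New results}
Our criteria use one term of a lifting system, with no requirement that it extend in any useful way.

\begin{introdef}\label{def}
A \emph{thickening of order $n$} of $M$ is a finitely generated $R$-module $N$ with $\ma^nN=0$ and $N/\ma N\cong M$. We write $\tau_M(n)$ for the largest length of such a module.
\end{introdef}

Fix generators $\ua=a_1,\dots,a_s$ of $\ma$, with $s\geq1$; then $\tau_M(n)\leq\ell_R(M)\binom{n+s-1}{s}$. Nonpositive powers of an ideal are understood to be $R$. Let $\Kos^{(n)}(N)$ be the quotient of the Koszul complex $\Kos(\ua;N)$ whose term in degree $i$ is $(N/\ma^{n-i}N)^{\binom si}$. It depends only on $N/\ma^nN$.

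\begin{introthm}\label{main}
Suppose that $R$ is $\ma$-adically complete, or that $R$ is excellent and henselian, and let $b\geq1$. There are an integer $n_0\geq 1$ and a function $\beta$ with $\beta(c)\geq c$, depending only on $R$, $\ua$, and $b$, such that the following hold for every nonzero $S$-module $M$ of length at most $b$ and every $r\geq0$.
\begin{enumerate}
\item One has $\ldepth M\geq r$ if and only if, for some $c\geq1$, there is a thickening $N$ of order $\beta(c)$ with
\begin{equation}\label{window}
\HH_i(\Kos^{(n)}(N))=0\quad\text{for }i>s-r\text{ and }c\leq n\leq\beta(c).
\end{equation}
When $r\geq\ldim M$, it suffices to consider $c=n_0$.
\item Fix any one integer $n\geq n_0$. Then $\ldim M\geq r$ if and only if there is a thickening $N$ of order $n$ with
\[
\ell_R(R/\Fitt^R_0(N))\geq\binom{n+r-1}{r}.
\]
The same holds with $\ell_R(R/\ann_RN)$ or $\ell_R(N)$ on the left.
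\item There is a naive lift $L$ with $\tau_M(n)=\ell_R(L/\ma^nL)$ for all $n\geq n_0$. In this range $\tau_M$ is a polynomial of degree $\ldim M$.
\end{enumerate}
\end{introthm}

Thus both parts of the theorem of \cite{KKMSW} hold with one module in place of an infinite system. The hypothesis $\pdim_RS<\infty$ is not needed, and excellent henselian rings are allowed. Corollaries~\ref{corlift} and~\ref{corserre} give tests of bounded order for liftability and Serre liftability, and Remark~\ref{remann} answers the question in \cite[Remark 4.4]{KKMSW}.

The integer $c$ in (1) is left unbounded when $r<\ldim M$. This cannot be avoided, even for $r=\ldim M-1$ and under all the hypotheses of \cite{KKMSW}.

\begin{introthm}\label{undecidable}
Let $\Sigma\subseteq\ZZ$ be recursively enumerable. There are a complete intersection $R$, defined in a power series ring over $\RR$ by five polynomials with rational coefficients, a quotient $\varphi\colon R\to S$ by a regular sequence of length two, and an algebraic family $\{M_\lambda\}_{\lambda\in\RR}$, defined over $\mathbb Q$, of cyclic $S$-modules of length two, such that
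\[
\ldim{M_\lambda}=2\qquad\text{and}\qquad
\ldepth{M_\lambda}=\begin{cases}1&\text{if }\lambda\in\Sigma,\\0&\text{otherwise.}\end{cases}
\]
\end{introthm}

It follows that, over $\RR$, liftable dimension is computable and liftable depth is not; see Corollary~\ref{coralg}. Example~\ref{complex} shows that $c$ is unbounded over $\CC$ as well. We do not obtain explicit values for $n_0$ and $\beta$, and we do not know whether $R$ can be taken regular in Theorem~\ref{undecidable}.

Theorem~\ref{main} rests on the strong approximation theorem of Pfister and Popescu \cite{PP,Pop}. For classical liftability along a regular sequence, detection at a finite order is a standard use of that theorem, and we claim no novelty in that case. Applying approximation to the equations of a standard basis in order to preserve a Hilbert function is also a known idea; see Patel \cite{Pat} and Aschenbrenner--Schoutens \cite{AS}. The difficulty here is that the thickenings of $M$ have unboundedly many relations and no prescribed Hilbert function, so no one system of equations is given in advance. Theorem~\ref{undecidable} uses Denef's work \cite{Den} on Diophantine sets in $\RR(t)$.

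\section{Thickenings}

Throughout, $\m$ is the maximal ideal of $R$ and $k$ is its residue field. In Sections 2--4, unless stated otherwise, $R$, $b$, and $M$ are as in Theorem~\ref{main}. A \emph{constant} is a number depending only on $R$, $\ua$, and $b$.

Let $L$ be a finitely generated $R$-module with $L/\ma L$ of finite length. The function $h_L(n)=\ell_R(L/\ma^nL)$ is eventually a polynomial of degree $\dim L\leq s$. Let $T_i$ be the class of $a_i$ in $\ma/\ma^2$. The Koszul homology $\HH(T_1,\dots,T_s;\gr_\ma L)$ is graded of finite length. We write $\rho(L)$ for the least $n\geq0$ such that it vanishes in all internal degrees $\geq n$.

Our main tool says that every module is dominated by one with bounded $\rho$.

\begin{proposition}\label{key}
For every $c\geq1$ there is an integer $\beta(c)\geq c$ with the following property. If $N$ is a finitely generated $R$-module with $\ell_R(N/\ma N)\leq b$, then there are a finitely generated $R$-module $L$ and an integer $n$ with $c\leq n\leq\beta(c)$ such that
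\begin{enumerate}
\item $L/\ma^nL\cong N/\ma^nN$,
\item $h_L(j)\geq h_N(j)$ for all $j$, and
\item $\rho(L)\leq n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{appendix}. This $\beta$ is the function in Theorem~\ref{main}.

\begin{corollary}\label{finite}
There are a finite set $\mathcal H$ of functions, independent of $M$, and a constant $C$ with the following properties.
\begin{enumerate}
\item $\tau_M$ is the pointwise maximum of a subset $\mathcal H_M\subseteq\mathcal H$, each member of which is $h_L$ for some naive lift $L$ of $M$.
\item If $d=\ldim M$, then $h_L(n)\leq\tau_M(n)\leq Cn^d$ for every naive lift $L$ of $M$ and every $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal H$ consist of the functions $h_L$ with $L\neq0$, $\ell_R(L/\ma L)\leq b$, and $\rho(L)\leq\beta(1)$. Taking Euler characteristics in the graded Koszul complex shows that
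\[
(1-z)^s\sum_{j\geq0}\ell_R(\ma^jL/\ma^{j+1}L)z^j
\]
is a polynomial of degree less than $\rho(L)$. So a member of $\mathcal H$ is determined by its values at $1,\dots,\beta(1)$. These values are bounded, and hence $\mathcal H$ is finite.

Let $\mathcal H_M$ be the set of members of $\mathcal H$ realized by naive lifts of $M$. For any naive lift $L$, the module $L/\ma^nL$ is a thickening of order $n$, so $h_L\leq\tau_M$. Conversely, if $N$ is a thickening of order $n$, then Proposition~\ref{key} with $c=1$ gives $h\in\mathcal H_M$ with $h(n)\geq h_N(n)=\ell_R(N)$. This proves (1). For (2), choose $C$ with $h(n)\leq Cn^{\deg h}$ for all $h\in\mathcal H$ and $n\geq1$, and note that the members of $\mathcal H_M$ have degree at most $d$.
\end{proof}

Some hypothesis on $R$ is necessary.

\begin{example}
Let $R=\CC[x,y]_{(x,y)}/(y^2-x^2-x^3)$, $\ma=(x)$, and $M=\CC$. Letting $y$ act on $\CC[x]/(x^n)$ as $x\sqrt{1+x}$ shows that $\tau_M(n)=n$ for all $n$. A naive lift of $M$ is cyclic and $R$ is a one-dimensional domain, so one of positive dimension would be $R$ itself. Since $\ell_R(R/xR)=2$, we get $\ldim M=0$. Thus Theorem~\ref{main} fails for this excellent ring.
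\end{example}

\section{Liftable depth}

This section contains the proof of Theorem~\ref{main}(1). We begin with two known facts; the argument for the first is Serre's \cite[Ch.~IV]{Serre}.

\begin{chunk}\label{koszul}
Let $L$ be a naive lift of $M$. Since $L/\ma L$ has finite length, depth sensitivity of the Koszul complex \cite[Theorem 16.8]{Mat} says that $\depth L\geq r$ if and only if $\HH_i(\ua;L)=0$ for $i>s-r$. Moreover,
\begin{equation}\label{trunc}
\HH_i(\ua;L)\cong\HH_i(\Kos^{(n)}(L))\quad\text{for all }i\text{ and all }n\geq\rho(L).
\end{equation}
Indeed, let $K^j$ be the subcomplex of $K=\Kos(\ua;L)$ with terms $\ma^{j-i}K_i$. Then $K^j/K^{j+1}$ is the degree $j$ strand of the Koszul complex of $\gr_\ma L$, so it is exact for $j\geq n$. A cycle of $K^n$ therefore lies in $\partial K^n+K^j$ for every $j$, and hence in $\partial K^n$ by Krull's intersection theorem. Thus $K^n$ is exact, and $K/K^n=\Kos^{(n)}(L)$.
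\end{chunk}

\begin{chunk}\label{qideal}
Set $\q=\ma+\m^{b+1}$. If $L$ is finitely generated and $\ell_R(L/\q L)\leq b$, then $\m^bL\subseteq\ma L+\m^{b+1}L$. Nakayama's lemma gives $\m^bL\subseteq\ma L$, so
\begin{equation}\label{qa}
\q^jL=\ma^jL\quad\text{for all }j.
\end{equation}
Suppose also that $L$ is Cohen--Macaulay of dimension $d\geq1$. By a theorem of Linh \cite[Theorem 4.4]{Linh}, the Castelnuovo--Mumford regularity of $E=\gr_\q L=\gr_\ma L$ is bounded by a function of $d$ and the multiplicity $e(\q;L)$ alone. This bounds $\rho(L)$, because
\[
\rho(L)\leq\reg E+s+1.
\]
To see this, write $T=T_1,\dots,T_s$. The local cohomology $\HH^p_{(T)}(E)$ vanishes above degree $\reg E-p$. The spectral sequence $\HH_{i+p}(T;\HH^p_{(T)}(E))\Rightarrow\HH_i(T;E)$ then shows that $\HH_i(T;E)$ vanishes above degree $\reg E+i$.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Suppose that $N$ satisfies \eqref{window}, and take $L$ and $n$ from Proposition~\ref{key}. Then $L$ is a naive lift of $M$, and \eqref{trunc} gives
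\[
\HH_i(\ua;L)\cong\HH_i(\Kos^{(n)}(L))\cong\HH_i(\Kos^{(n)}(N))=0\quad\text{for }i>s-r.
\]
Hence $\depth L\geq r$. Conversely, let $L$ be a naive lift with $\depth L\geq r$. By \eqref{trunc}, the thickening $L/\ma^{\beta(c)}L$ satisfies \eqref{window} for any $c\geq\rho(L)$.

Assume in addition that $r\geq d=\ldim M$. Then this $L$ is Cohen--Macaulay of dimension $d=r$. If $r=0$, condition \eqref{window} is empty. Otherwise, Corollary~\ref{finite}(2) and \eqref{qa} give $e(\q;L)\leq s!\,C$. By \ref{qideal}, $\rho(L)$ is at most a constant, and any $n_0$ at least that large will do.
\end{proof}

\begin{corollary}\label{corlift}
Suppose that $p=\pdim_RS$ is finite. Then $M$ lifts to $R$ if and only if it has a thickening of order $\beta(n_0)$ satisfying \eqref{window} with $r=p$ and $c=n_0$.
\end{corollary}

\begin{proof}
For a naive lift $L$, Auslander's formula \cite[Theorem 1.2]{Aus} reads
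\[
\depth L=p-\sup\{i:\Tor_i^R(L,S)\neq0\}.
\]
So $M$ lifts if and only if $\ldepth M\geq p$, as noted in \cite[3.1]{KKMSW}. The intersection theorem \cite{Rob} gives $\dim L\leq p$. Thus $p\geq\ldim M$, and the last assertion of Theorem~\ref{main}(1) applies.
\end{proof}

\section{Liftable dimension}

We now prove parts (2) and (3) of Theorem~\ref{main}. Two lemmas compare the lengths that appear there.

\begin{lemma}\label{upper}
Let $N$ be a finite length $R$-module generated by $b$ elements, and let $v$ be the embedding dimension of $R$. Then
\[
\ell_R(R/\ann_RN)\leq\ell_R(R/\Fitt_0^R(N))\leq b^{v+1}\ell_R(N).
\]
\end{lemma}

\begin{proof}
Set $I=\ann_RN$. Then $I^b\subseteq\Fitt_0^R(N)\subseteq I$ by \cite[Proposition 20.7]{Eis}, and $R/I$ embeds in $N^b$. So it is enough to show that $\ell_R(R/I^b)\leq b^v\ell_R(R/I)$.

Fix a graded surjection $k[X_1,\dots,X_v]\to\gr_\m R$ and a monomial order. For an ideal $J$ of $R$, let $J^\circ$ be the initial ideal of the kernel of $k[X]\to\gr_\m(R/J)$. Then $J$ and $J^\circ$ have the same colength, and $(I^\circ)^b\subseteq(I^b)^\circ$. The ideal $(I^\circ)^b$ contains the $b$th powers of the monomials in $I^\circ$, and these generate an ideal of colength $b^v\ell_R(R/I)$.
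\end{proof}

\begin{lemma}\label{lower}
Let $L$ be a naive lift of $M$ with $\dim L\geq r$, and set $N=L/\ma^nL$ for some $n\geq1$. Then $\ell_R(N)$ and $\ell_R(R/\ann_RN)$ are both at least $\binom{n+r-1}{r}$.
\end{lemma}

\begin{proof}
A standard graded $k$-algebra of dimension at least $r$ contains $r$ algebraically independent linear forms. Its components of degree less than $n$ therefore have total dimension at least $\binom{n+r-1}{r}$.

Let $D=\gr_\m R$ and $E=\gr_\m L$. The module $E$ has a finite filtration whose factors are cyclic and generated in degree zero, and one factor has dimension at least $r$. This gives the bound for $L/\m^nL$, and so for $N$. Next, if $j<n$ and $f\in\m^j\cap\ann_RN$, then $fL\subseteq\m^{j+1}L$. The class of $f$ in $D_j$ thus kills $E_0$, and hence kills $E$. So $\gr_\m(R/\ann_RN)$ maps onto $D/\ann_DE$ in degrees less than $n$, and the latter algebra has dimension at least $r$.
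\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Set $d=\ldim M\leq s$. If $r\leq d$, Lemmas~\ref{upper} and~\ref{lower} provide, for every $n$, a thickening of order $n$ that satisfies all three inequalities in (2). Suppose that $r>d$, and enlarge $n_0$ so that $n_0>(s+1)!\,b^{v+1}C$. For a thickening of order $n\geq n_0$, Corollary~\ref{finite}(2) and Lemma~\ref{upper} bound each of the three lengths by
\[
b^{v+1}Cn^d<\frac{n^{d+1}}{(d+1)!}\leq\binom{n+d}{d+1}\leq\binom{n+r-1}{r}.
\]
This proves (2).

Enlarge $n_0$ again so that, for $n\geq n_0$, the finitely many members of $\mathcal H$ are polynomials and are totally ordered pointwise. By Corollary~\ref{finite}(1), $\tau_M$ then agrees in this range with $h_L$ for a single naive lift $L$. Since $h_{L'}\leq\tau_M$ for every naive lift $L'$, we have $\dim L=d$. This proves (3).
\end{proof}

\begin{remark}\label{remann}
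Let $R$ be $\ma$-adically complete and $\{M_n\}$ a lifting system. Then $M_n\cong L/\ma^nL$ for the naive lift $L=\varprojlim M_n$, by \cite[Proposition 2.1]{KKMSW}. The two lemmas place $\ell_R(R/\ann_RM_n)$ between polynomials of degree $\dim L$. So annihilators may replace Fitting ideals in both directions of the criterion of \cite{KKMSW}.
\end{remark}

Unlike \cite[Corollary 4.5]{KKMSW}, the next result does not require $R$ to be regular or $S$ to be perfect.

\begin{corollary}\label{corserre}
Set $r=\dim R-\dim S$. Then $M$ has a Serre lift if and only if $\tau_M(n_0)\geq\binom{n_0+r-1}{r}$.
\end{corollary}

\begin{proof}
If $L$ is a naive lift of positive dimension, prime avoidance gives $a\in\ma$ outside the minimal primes of $L$. Then $L/aL$ is a naive lift of dimension one less. So a Serre lift exists if and only if $\ldim M\geq r$, and Theorem~\ref{main}(2) applies.
\end{proof}

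\section{Applications and examples}

In this section we encode rational points over $k(t)$ in liftable depth and deduce Theorem~\ref{undecidable}. We then contrast it with the behavior of liftable dimension.

\subsection{Liftable depth and rational points}
Let $k$ be any field, and let $A=k[[x_1,x_2]]$, with maximal ideal $\n$. Take variables $Y=Y_0,\dots,Y_m$ with $m\geq4$. Let $F,P,Q\in k[x_1,x_2,Y]$ be bihomogeneous in $(x;Y)$, where $P$ and $Q$ have bidegree $(e,d)$, and $F$ has bidegree $(e',d')$ with $1\leq e'\leq e$ and $1\leq d'\leq d$. Define $\Sigma(F,P,Q)$ to be the set of $\lambda\in k$ for which
\[
F(t,1,Y)=0,\qquad P(t,1,Y)=\lambda Q(t,1,Y)
\]
has a nonzero solution in $k(t)^{m+1}$.

With further variables $z$, $w$, and $V_{ji}$, set $H_j=\sum_{i=0}^mV_{ji}Y_i^{d+e}$ for $0\leq j\leq4$, and
\[
Z_1=Q+H_1,\qquad Z_2=H_2,\qquad W_1=P+H_3,\qquad W_2=H_4.
\]
Consider the ring
\[
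R=\frac{A[[z,w,Y,V]]}{(F-H_0,\ x_1z-Z_1,\ x_2z-Z_2,\ x_1w-W_1,\ x_2w-W_2)}
\]
and the map $\varphi\colon R\to S=R/(x_1,x_2)=k[[z,w,Y,V]]/(H_0,\dots,H_4)$.

The locus $Y=0$ has codimension at least five, and away from it the $H_j$ impose five independent linear conditions on $V$. So the $H_j$ form a regular sequence. It follows that $R$ is a complete intersection and that $x_1,x_2$ is $R$-regular.

For $\lambda\in k$, set $M_\lambda=S/(Y,V,w-\lambda z,z^2)\cong k[z]/(z^2)$.

\begin{proposition}\label{gadget}
One has $\ldim{M_\lambda}=2$ for all $\lambda$. Moreover, $\ldepth{M_\lambda}$ equals $1$ if $\lambda\in\Sigma(F,P,Q)$, and equals $0$ otherwise.
\end{proposition}

\begin{proof}
The module $R/(Y,V,w-\lambda z,z^2)\cong A[z]/(x_1z,x_2z,z^2)$ is a naive lift of dimension two, which is the largest possible.

Let $L$ be a naive lift of $M_\lambda$ of positive depth. We show that $\depth L=1$ and $\lambda\in\Sigma(F,P,Q)$. As $L$ is cyclic, we regard it as a quotient ring of $R$. It is generated over $A$ by $1$ and $z$, by \cite[Theorem 8.4]{Mat}, and the elements $Y_i$, $V_{ji}$, and $w-\lambda z$ lie in $\n L$.

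Let $\bar A$ be the image of $A$ in $L$. The $A$-module $L/\bar A$ is generated by $z$, and $x_iz=Z_i\in\n^2L$. Hence $\n(L/\bar A)=\n^2(L/\bar A)$, and this is zero by Nakayama's lemma. So $\n L$ is a proper ideal of $\bar A$. We may therefore choose $y_i,v_{ji},a\in\n$ mapping to $Y_i$, $V_{ji}$, and $w-\lambda z$. Evaluating at $(y,v)$, we view $F,P,Q,H_j,Z_i,W_i$ as elements of $A$.

Let $\Omega$ be the kernel of the map $A^2\to L$ given by $(1,z)$. Then $\Omega\subseteq\n A^2$, and $\Omega$ is free of rank at most two by the Auslander--Buchsbaum formula. It contains $(-Z_1,x_1)$ and $(-Z_2,x_2)$. These are linearly independent modulo $\n^2A^2$, hence modulo $\n\Omega$, so they form a basis of $\Omega$. Consequently $\depth L=1$, and
\[
g\coloneqq x_2Z_1-x_1Z_2\neq0,\qquad\ker(A\to L)=gA.
\]
The last equality holds because the Koszul relation generates the relations on $x_1,x_2$. The equations of $R$ now show that $F-H_0$ and $W_i-\lambda Z_i-x_ia$ lie in $gA$. Eliminating $a$, we get
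\begin{equation}\label{divides}
F-H_0\in gA,\qquad x_2(W_1-\lambda Z_1)-x_1(W_2-\lambda Z_2)\in g\n.
\end{equation}

Since $g\neq0$, some $y_i$ is nonzero. Let $\nu\geq1$ be the least order of the $y_i$, let $\eta\neq0$ be the vector of their components of degree $\nu$, and put $\delta=e+d\nu$. Then $P,Q\in\n^\delta$ and $H_j\in\n^{1+(d+e)\nu}\subseteq\n^{\delta+1}$, so $g\in\n^{\delta+1}$. By \eqref{divides}, both $F$ and $P-\lambda Q$ lie in $\n^{\delta+1}$. Their components of degrees $e'+d'\nu\leq\delta$ and $\delta$, respectively, must vanish:
\[
F(x,\eta)=0,\qquad P(x,\eta)=\lambda Q(x,\eta).
\]
Setting $(x_1,x_2)=(t,1)$ gives $\lambda\in\Sigma(F,P,Q)$.

Conversely, let $\lambda\in\Sigma(F,P,Q)$. Clearing denominators and homogenizing, we find forms $y_i\in k[x_1,x_2]$ of a common positive degree, not all zero, with $F(x,y)=0$ and $P(x,y)=\lambda Q(x,y)$. If $Q(x,y)\neq0$, put $v=0$. Otherwise choose $i$ with $y_i\neq0$, put $v_{1i}=x_1$ and $v_{3i}=\lambda x_1$, and let the other entries of $v$ be zero. In either case, at $(y,v)$ we have
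\[
F=H_0=Z_2=W_2=0,\qquad W_1=\lambda Z_1,\qquad0\neq Z_1\in\n^2.
\]
Write $Z_1=x_1\gamma_1+x_2\gamma_2$ with $\gamma_i\in\n$. Let $L$ be the $A$-module with generators $\epsilon_0,\epsilon_1$ and relations $x_1\epsilon_1=Z_1\epsilon_0$ and $x_2\epsilon_1=0$. The rule $z\epsilon_0=\epsilon_1$, $z\epsilon_1=\gamma_1\epsilon_1$ respects these relations. It defines an endomorphism with $x_1z=Z_1$, $x_2z=0$, and $z^2L\subseteq\n L$. Letting $Y,V,w$ act as $y,v,\lambda z$ makes $L$ an $R$-module with $L/\n L\cong M_\lambda$. Its presentation matrix over $A$ has determinant $\pm x_2Z_1\neq0$, so $\pdim_AL=1$ and $\depth L=1$.
\end{proof}

\subsection{Undecidability}
A subset of $\RR(t)^n$ is \emph{Diophantine} if it is a coordinate projection of the solution set of a finite system of polynomial equations over $\ZZ[t]$. Such sets are closed under finite unions and intersections. We will use that a rational function which is nonnegative on $\RR$ is a sum of two squares in $\RR(t)$.

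\begin{chunk}\label{denef}
Every recursively enumerable $\Sigma\subseteq\ZZ$ is Diophantine in $\RR(t)$. This is contained in Denef's argument \cite[Section 3]{Den}, and we recall the deduction.

Let $y^2=f(x)$ be an elliptic curve over $\mathbb Q$ in Weierstrass form, without complex multiplication, and let $\mathcal E$ be the curve $f(t)y^2=f(x)$. Denef proves that $(t,1)$ has infinite order and generates $\mathcal E(\RR(t))$ modulo $2$-torsion. He also proves that if $(x_n,y_n)=n\cdot(t,1)$ with $n\neq0$, then $x_n/(ty_n)$ takes the value $n$ at $t=\infty$.

The subset $\RR$ is Diophantine: $\lambda$ is constant exactly when $\lambda^4+1$ is a square, because a genus one curve has no rational parametrization. The condition $h(\infty)=0$ is also Diophantine: it holds exactly when $c(1+h^2)-t^2h^2$ is a sum of two squares for some $c\in\RR$. Finally, $\lambda$ is a nonzero integer exactly when $\lambda\in\RR$ and $x/(ty)-2\lambda$ vanishes at infinity for some $(x,y)\in2\mathcal E(\RR(t))$ with $y\neq0$. Thus $\ZZ$ is Diophantine. So is $\Sigma$, since by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Dav} it is a projection of the set of integer zeros of an integer polynomial.
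\end{chunk}

Proposition~\ref{gadget} needs homogeneous equations. The next lemma lets us homogenize without creating solutions at infinity. R.~Robinson used positivity for the same purpose over $\mathbb Q$; see \cite[Remark 1.2]{Poo}. Set $\alpha=(t^2+2)/(t^2+1)$, which is not a square in $\RR(t)$.

\begin{lemma}\label{sqrt}
For $h\in\RR(t)$ and $\varepsilon>0$, there is $u\in\RR(t)$ with $|h(u^2-\alpha)|\leq\varepsilon$ on $\RR$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of rational functions with no pole on the circle $\mathbb P^1(\RR)$, and write $h=h_1/h_0$ with $h_0,h_1\in\mathcal O$. The function $\sqrt\alpha$ is analytic on the circle. By the Chinese remainder theorem, there is $u_0\in\mathcal O$ such that $\psi=(\sqrt\alpha-u_0)/h_0$ has no pole on the circle. By the Stone--Weierstrass theorem, $\psi$ is a uniform limit of functions $u_1\in\mathcal O$. For $u=u_0+h_0u_1$ we have
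\[
h(u^2-\alpha)=h_1(u_1-\psi)(u+\sqrt\alpha),
\]
which tends uniformly to zero as $u_1\to\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
By \ref{denef}, $\Sigma$ is the set of first coordinates of the solutions in $\RR(t)^n$ of a system $f_j(h_1,\dots,h_n)=0$ over $\ZZ[t]$. Let $Y$ be the list of the $3n+3\geq6$ variables $Y_0,p,q,h_i,h_i',h_i''$. Consider the homogenizations of the $f_j$ with respect to $Y_0$, together with the equations
\[
(h_i')^2-\alpha h_i^2=h_ih_i''\quad(1\leq i\leq n),\qquad
p^2+q^2+\sum_i(h_i'')^2=Y_0^2.
\]
In a solution over $\RR(t)$ with $Y_0=0$, the last equation gives $p=q=h_i''=0$. Then $h_i=h_i'=0$, as $\alpha$ is not a square. So every nonzero solution can be scaled to have $Y_0=1$, and then $h_1\in\Sigma$.

Conversely, let $(h_i)$ solve the original system. By Lemma~\ref{sqrt}, choose $u_i$ so that $h_i''=h_i(u_i^2-\alpha)$ is bounded by $1/n$ in absolute value, and put $h_i'=u_ih_i$. Then $1-\sum(h_i'')^2$ is a sum of two squares, so $(h_i)$ extends to a solution with $Y_0=1$.

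Clear denominators and write this homogeneous system as $\phi_j=0$, with coefficients in $\ZZ[t]$. Let $d=2\max\deg\phi_j$, and let $\sigma$ be the sum of the squares of all the variables in $Y$. The form $\sum_j\phi_j^2\sigma^{d/2-\deg\phi_j}$ has degree $d$ and the same nonzero solutions over $\RR(t)$. Homogenize it in $t=x_1/x_2$ to get $F$ of bidegree $(e,d)$ with $e\geq1$. With $P=x_2^eY_0^{d-1}h_1$ and $Q=x_2^eY_0^d$, we have $\Sigma(F,P,Q)=\Sigma$. Now apply Proposition~\ref{gadget}.
\end{proof}

\subsection{Depth versus dimension}
Let $R=k[[X_1,\dots,X_v]]/I$ with $k=\RR$ or $\CC$. An $S$-module structure on $k^b$ is a $v$-tuple of matrices. Call a set of such tuples \emph{definable} if it is semialgebraic (for $k=\RR$) or constructible (for $k=\CC$).

\begin{corollary}\label{coralg}
In this setting the following hold.
\begin{enumerate}
\item The modules of length $b$ with $\ldim M\geq r$ form a definable set. For each fixed $c$, so do those with a thickening of order $\beta(c)$ satisfying \eqref{window}.
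\item In general, the integer $c$ in Theorem~\ref{main}(1) cannot be bounded in terms of $R$, $\ua$, and $b$.
\item Let $k=\RR$, and let $I$, $\ua$, and $M$ be given by polynomials and matrices over $\mathbb Q$. There is an algorithm that computes $\ldim M$ from these data. There is none that computes $\ldepth M$, even for a suitable fixed $\varphi$ and $b=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A thickening of order $n$ has length at most $b'=b\binom{n+s-1}{s}$. It is thus a tuple of matrices of size at most $b'$ satisfying the relations of the finite-dimensional algebra $R/(\ma^n+\m^{b'})$. The isomorphism $N/\ma N\cong M$ and the rank conditions \eqref{window} are first-order statements about the entries. Now apply Theorem~\ref{main}(2) and quantifier elimination.

(2) Take $\Sigma=\ZZ$ in Theorem~\ref{undecidable} and $r=1$. By (1), a bound on $c$ would make $\ZZ$ a semialgebraic subset of $\RR$.

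(3) For the second assertion, take $\Sigma$ recursively enumerable but not recursive. For the first, let $k_0$ be the field of real algebraic numbers, and let $R_0$ be the henselization at the origin of the $k_0$-algebra defined by the given generators of $I$. By Tarski's theorem, $\tau_M(n)$ is computable and is the same over $R$ and $R_0$. By Theorem~\ref{main}(3), the liftable dimension $d$ is also the same over both rings.

By Lemma~\ref{lower} and Theorem~\ref{main}(2), one has $d<r$ if and only if $\tau_M(n)<\binom{n+r-1}{r}$ for some $n$. On the other hand, $R_0$ is the colimit of the pointed \'etale neighborhoods of the origin with residue field $k_0$. So $d\geq r$ if and only if some matrix over such a neighborhood presents, at the marked point, a naive lift $L$ of dimension at least $r$. These matrices can be enumerated, and each can be tested. The local dimension is computable by standard bases, and by \eqref{qa} it remains to decide whether $L/\q L\cong M$, which is a first-order question over $k_0$. Running the two searches in parallel decides whether $d\geq r$.
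\end{proof}

The integer $c$ is unbounded over $\CC$ as well.

\begin{example}\label{complex}
Let $k=\CC$ and $m=4$. The form $\sigma=\sum_{i=0}^4x_1^ix_2^{4-i}Y_i^5$ has no nontrivial zero over $\CC(t)$, since the orders of its terms at $t=0$ are distinct modulo five. Set
\begin{align*}
F&=x_2(x_1Y_2^2-x_2Y_0Y_1)^2-x_1x_2^2Y_4^4,\\
P&=\sigma\cdot\bigl(x_2^2(Y_0-Y_1)Y_0-(x_1^2-x_2^2)Y_3^2\bigr),\qquad
Q=\sigma\cdot x_2^2(Y_0-Y_1)Y_1.
\end{align*}
As $t$ is not a square, $\lambda\in\Sigma(F,P,Q)$ if and only if
\[
tY_2^2=Y_0Y_1,\qquad(t^2-1)Y_3^2=(Y_0-Y_1)(Y_0-\lambda Y_1)
\]
has a nonzero solution in $\CC(t)^4$. We claim that this set is countably infinite.

For $\lambda\neq0,1$, let $C_\lambda$ be the genus one curve $\eta^2=(\xi^2-1)(\xi^2-\lambda)$. On $C=C_{-1}$ put $t=\xi^2$, so that $\CC(t)$ is the fixed field of the sign changes of $\xi$ and $\eta$. Neither $t$ nor $t^2-1$ is a square in $\CC(t)$. Hence a nonzero solution has $Y_1\neq0$, say $Y_1=1$, and $Y_0$ is then nonconstant. So $(\xi Y_2,\eta Y_3)$ is a nonconstant map $C\to C_\lambda$. Only countably many of the $C_\lambda$ are isogenous to $C$, so the set is countable.

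In a group law on $C$, the two sign changes have the form $p\mapsto p_i-p$, where $p_1-p_2$ has order two. They descend to involutions of the same kind on $C/\Gamma$, for any subgroup $\Gamma$ of odd order. A genus one curve with such a pair is equivariantly isomorphic to some $C_\lambda$: its quotient by one involution is a projective line, on which the other acts by $\xi\mapsto-\xi$ and permutes the four branch points freely. The resulting equivariant map $(\xi',\eta')\colon C\to C_\lambda$ gives the solution $((\xi')^2,1,\xi'/\xi,\eta'/\eta)$ over $\CC(t)$. The curves $C/\Gamma$ fall into infinitely many isomorphism classes, which proves the claim.

By Proposition~\ref{gadget}, the set $\{\lambda:\ldepth{M_\lambda}\geq1\}$ is not constructible. Corollary~\ref{coralg}(1) then shows that $c$ is unbounded.
\end{example}

\appendix
\section{Proof of Proposition~\ref{key}}\label{appendix}

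Keep $\q=\ma+\m^{b+1}$, and set $G=\gr_\q R$. Extend $\ua$ to generators $a_1,\dots,a_{s'}$ of $\q$, and write $T=T_1,\dots,T_{s'}$ for their classes in $G_1$. Note that $\m^{b+1}G=0$.

\begin{chunk}\label{sap}
We use the strong approximation theorem \cite{PP,Pop}; see also \cite[Section 3]{Rond}. Let $R$ be excellent and henselian, and fix a finite system of polynomial equations over $R$. For each $n$ there is an $n'$ such that every solution modulo $\m^{n'}$ is congruent modulo $\m^n$ to a solution in $R$. Since $\q$ is $\m$-primary, the same holds with $\q$ in place of $\m$.
\end{chunk}

We need two uniform bounds over $G$. Over a field, the first is due to Hermann \cite{Her}, and the second is a form of Seidenberg's bound on ascending chains \cite{Sei}.

\begin{lemma}\label{bounded}
For each $e\geq0$ there is an integer $\gamma(e)$ with the following property. Every graded submodule $W\subseteq G^b$ generated in degrees at most $e$ has a graded presentation
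\begin{equation}\label{pres}
\bigoplus_{h=1}^{m'}G(-d'_h)\longrightarrow\bigoplus_{i=1}^mG(-d_i)\longrightarrow W\longrightarrow0
\end{equation}
with $0\leq m,m',d_i,d'_h\leq\gamma(e)$, and $\HH(T;G^b/W)$ vanishes in degrees $\geq\gamma(e)$.
\end{lemma}

\begin{proof}
Call a family of graded modules over the polynomial ring $k[T]$ \emph{bounded} if its members have presentations with uniformly bounded ranks and twists. Hermann's theorem says that the kernel of a matrix over $k[T]$ is generated in degrees bounded in terms of the size of the matrix and the degrees of its entries. Hence the kernels and cokernels of degree zero maps within a bounded family form a bounded family. Also, the Koszul homology of a bounded family lies in bounded degrees.

Each $W$ is the image of a map $f\colon E\to G^b$, where $E$ is a sum of at most $b\,\ell_R(R/\q^{e+1})$ modules $G(-d)$ with $0\leq d\leq e$. Filter this two-term complex by the powers of $\m$. The filtration has $b+1$ steps, and the terms of its factors are $k[T]$-modules from a finite list. Each page of the associated spectral sequence is the homology of the preceding page, so each is bounded as $f$ varies. The sequence stabilizes after $b+1$ pages. Thus $\ker f$ and $G^b/W$ have filtrations with $b+1$ steps and bounded factors. Both assertions follow.
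\end{proof}

\begin{lemma}\label{gap}
For any function $\theta\colon\mathbb N\to\mathbb N$ there is an integer $e_0$ with the following property. For every graded submodule $V\subseteq G^b$ there is an $e\leq e_0$ such that $V$ agrees, in degrees at most $\theta(e)$, with the submodule generated by $V_{\leq e}$.
\end{lemma}

\begin{proof}
Suppose not. For each $h$, choose $V^{(h)}$ for which every $e\leq h$ fails. Fix a nonprincipal ultrafilter on $\mathbb N$. Let $G_j^*$ be the ultrapower of $G_j$, and let $V_j^*$ be the ultraproduct of the $V_j^{(h)}$.

A composition series of $G_0$ induces one of $G_0^*$, so $G_0^*$ is artinian. The ring $G^*=\bigoplus G_j^*$ is generated over $G_0^*$ by $T$, and hence is noetherian. So the submodule $\bigoplus V_j^*$ of $(G^*)^b$ is generated in degrees at most some $e$. This means that $V_{j+1}^*=\sum_iT_iV_j^*$ for $j\geq e$. For each such $j$, the same equality holds for almost all $V^{(h)}$. It therefore holds simultaneously for $e\leq j<\theta(e)$ for some $h\geq e$, a contradiction.
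\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose first that $R$ is $\ma$-adically complete. A finitely generated $\widehat R$-module $L$ with $L/\ma L$ of finite length is $\ma$-adically separated, so it is finitely generated over $R$ by \cite[Theorem 8.4]{Mat}. The statement for $N$ over $R$ thus follows from the statement for $\widehat N$ over $\widehat R$. So we may assume that $R$ is excellent and henselian.

\smallskip\noindent\emph{The choice of $\beta(c)$.}
Enlarge the numbers in Lemma~\ref{bounded} so that $\gamma(e)\geq c$. Given $e$, there are finitely many choices of the data $(d_i),(d'_h)$ in \eqref{pres}. For each choice, consider a $b\times m$ matrix $u$ with $i$th column in $\q^{d_i}R^b$, and an $m\times m'$ matrix $w$ with $(i,h)$ entry in $\q^{d'_h-d_i}$. Write each entry as a linear combination, with unknown coefficients, of fixed generators of the relevant power of $\q$. Then $uw=0$ is a polynomial system in these unknowns.

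By \ref{sap}, there is $\theta(e)>\gamma(e)$ such that, for each of these systems, every solution modulo $\q^{\theta(e)}$ is congruent modulo $\q^{\gamma(e)}$ to an exact solution. Take $e_0$ from Lemma~\ref{gap} for this function $\theta$, and set $\beta(c)=\max_{e\leq e_0}\gamma(e)$.

\smallskip\noindent\emph{An approximate solution.}
Write $N=F/U$ with $F=R^b$, filtered by $F_j=\q^jF$. Then $\gr_\q N=G^b/V$, where $V_j$ is the image of $U\cap F_j$ in $F_j/F_{j+1}$. Choose $e\leq e_0$ as in Lemma~\ref{gap}, let $W$ be generated by $V_{\leq e}$, and put $n=\gamma(e)$ and $\theta=\theta(e)$. Take a presentation \eqref{pres} of $W$, and filter $F'=R^m$ and $F''=R^{m'}$ by
\[
F'_j=\bigoplus_i\q^{j-d_i},\qquad F''_j=\bigoplus_h\q^{j-d'_h}.
\]
Lift the presentation to filtered maps $F''\xrightarrow{w}F'\xrightarrow{u}F$ with $\im u\subseteq U$. Since $V$ and $W$ agree in degrees at most $\theta$, we have $U\cap F_j\subseteq u(F'_j)+(U\cap F_{j+1})$ for $j\leq\theta$. Iterating gives
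\begin{equation}\label{reduce}
U\cap F_j\subseteq u(F'_j)+F_\theta\quad\text{for }0\leq j\leq\theta.
\end{equation}

The $h$th column $w_h$ of $w$ lifts a relation of degree $d'_h$, so $u(w_h)\in U\cap F_{d'_h+1}$. By \eqref{reduce}, we can change $w_h$ by an element of $F'_{d'_h+1}$ so that $u(w_h)\in F_\theta$. This does not change $\gr w$, and now $uw\equiv0$ modulo $\q^\theta$. By the choice of $\theta$, and since $n\geq1$, there are filtered maps $\tilde u,\tilde w$ with
\[
\tilde u\tilde w=0,\qquad\gr\tilde u=\gr u,\qquad\gr\tilde w=\gr w,\qquad\tilde u\equiv u\pmod{\q^n}.
\]
Set $L=F/\im\tilde u$.

\smallskip\noindent\emph{The associated graded module.}
We claim that $\gr_\q L=G^b/W$. The initial forms of $\im\tilde u$ include $W$, because $\gr\tilde u=\gr u$. For the reverse inclusion, let $x=\tilde u(y)\in F_j$. Suppose that $y\in F'_i$ with $i<j$. The class of $y$ in $\gr_iF'$ then lies in $\ker(\gr\tilde u)=\im(\gr\tilde w)$. Subtracting an element of $\im\tilde w$ moves $y$ into $F'_{i+1}$ without changing $x$. Starting from $F'_0=F'$, we reach $y\in F'_j$ in finitely many steps. So the class of $x$ in $F_j/F_{j+1}$ lies in $W_j$, which proves the claim.

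\smallskip\noindent\emph{Conclusion.}
By \eqref{reduce} with $j=0$,
\[
U+F_n=\im u+F_n=\im\tilde u+F_n.
\]
Thus $L/\q^nL\cong N/\q^nN$. In particular $\ell_R(L/\q L)\leq b$, so \eqref{qa} applies to both $L$ and $N$. This gives (1). The surjection $G^b/W\to G^b/V$ gives (2).

For (3), put $E=\gr_\ma L=G^b/W$. For $s\leq i<s'$, the homology $\HH(T_1,\dots,T_i;E)$ has finite length. If $j$ is its top nonzero degree, then $T_{i+1}$ kills the part of degree $j$. The long exact sequence of Koszul homology then gives $\HH(T_1,\dots,T_{i+1};E)_{j+1}\neq0$. By Lemma~\ref{bounded}, $\HH(T_1,\dots,T_{s'};E)$ vanishes in degrees $\geq n$, and hence so does $\HH(T_1,\dots,T_s;E)$. That is, $\rho(L)\leq n$.
\end{proof}

\end{document}
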